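# Finite measure is enough: a short proof of the Kristály–Li–Zhao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály, Li and Zhao proved that the spectral gap, Hardy, Heisenberg–Pauli–Weyl and Caffarelli–Kohn–Nirenberg inequalities fail on a forward complete Finsler manifold with $\mathbf{Ric}\ge-(n-1)k^2$ and $\mathbf S\ge(n-1)h$, where $h>k\ge0$. We give a short, self-contained proof. The curvature bounds make the total measure finite, and when the measure is finite, one family of smooth cutoff functions violates all four inequalities. We also settle the borderline case $h=k>0$ that they left open.

## 1. Introduction

Throughout, $(M,F)$ is a connected, forward complete Finsler manifold of dimension $n\ge2$, with co-metric $F^*$ and a smooth positive measure $\mathfrak m$. Fix $o\in M$ and put
$$r=d_F(o,\cdot),\qquad B_R=\{r<R\},\qquad A_R=B_{4R}\setminus B_R .$$
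Let $g_v$ be the fundamental tensor at $v\ne0$. If $d\mathfrak m=\sigma\,dx$ in a chart, the distortion is $\tau(v)=\log(\sqrt{\det g_v}/\sigma)$. The $S$-curvature $\mathbf S$ is the derivative of $\tau$ along geodesics. Curvature bounds refer to unit vectors.

Write
$$E_p(u)=\int_M F^*(du)^p\,d\mathfrak m,\qquad D_{p,q}(u)=\int_M\frac{|u|^p}{r^q}\,d\mathfrak m,\qquad Q_{p,q}=\frac{E_2\,D_{2p-2,\,2q-2}}{D_{p,q}^{\,2}} .$$
All infima are over $u\in C_0^\infty(M)\setminus\{0\}$. As in [KLZ], a finite number divided by $+\infty$ is $0$. This matters only in (ii) below, when $p\ge n$.

**Theorem 1** ([KLZ, Theorem 1.1]). *Suppose that $\mathbf{Ric}\ge-(n-1)k^2$ and $\mathbf S\ge(n-1)h$, with $h>k\ge0$. Then:*

- (i) $\inf E_p/D_{p,0}=0$ *for every $p>1$ (first eigenvalue);*
- (ii) $\inf E_p/D_{p,p}=0$ *for every $p>1$ (Hardy);*
- (iii) $\inf Q_{2,0}=0$ *(Heisenberg–Pauli–Weyl);*
- (iv) $\inf Q_{p,q}=0$ *if $0<q<2<p$ and $2<n<2(p-q)/(p-2)$ (Caffarelli–Kohn–Nirenberg).*

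### Previous work

Cases of (i) and (ii) on the Funk ball appear in [K] and [HKZ]. The proof of Theorem 1 in [KLZ] takes as input the volume comparison theorem of Zhao and Shen [ZS] and the asymptotics of the polar density at $o$. It tests (i)–(iii) with $-e^{-\alpha r}$ and (iv) with $-(1+(\alpha r)^{2-q})^{1/(2-p)}$. These functions are neither smooth nor compactly supported. Each quotient therefore needs its own weighted integral estimates, followed by a truncation, a Sobolev approximation and passages to the limit.

Li and Zhao [LZ, Theorem 1.4] extended the failure to $L^p$ versions of the inequalities, under a weaker bound on $\mathbf S$. Li and Xu [LX] found the exact threshold for a class of projectively flat manifolds of zero flag curvature. Both papers again use [ZS], and [LX] also imports the approximation result of [KLZ]. I know of no earlier simplification of the proof of Theorem 1.

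### What is new

Theorem 1 follows at once from the next two statements.

**Proposition 2.** *Under the hypotheses of Theorem 1, $\mathfrak m(M)<\infty$.*

**Theorem 3.** *Suppose only that $\mathfrak m(M)<\infty$. Then* (i) *and* (ii) *hold, and $\inf Q_{p,q}=0$ for all $p\ge2$ and $0\le q<2$.*

The contribution is this reduction, together with the pointwise inequality (7) below, which handles (iii) and (iv) at once. The proof uses one family of test functions, already in $C_0^\infty(M)$, and one limit. It needs no Sobolev spaces, no weighted integrals at infinity, and no case distinction on $k$ or $p$. It also shows that the dimension restriction in (iv) is unnecessary.

The ingredients are classical.

- Proposition 2 is Bishop's argument, whose Finsler form is due to Shen [S1]; see also [ZS].
- Lemma 4 is Greene–Wu smoothing; see [M, Appendix] for Finsler metrics.
- The cutoffs are those used to show that complete manifolds of small volume growth are parabolic; compare [CY]. Their negative sign is taken from [K, KLZ].

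I prove Proposition 2 and Lemma 4 in full, so that no work is moved into a cited comparison or approximation theorem. Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement on the borderline case.

### Background

Besides Rademacher's theorem and the area formula, the proof uses only the following textbook facts [BCS, Chapters 5–8]. Let $\Sigma=\{y\in T_oM:F(y)=1\}$, and let $\gamma_y$ be the geodesic with initial velocity $y$.

- **(F1)** In a chart, $d_F$ is locally comparable to the Euclidean distance. By Hopf–Rinow, the sets $\{r\le R\}$ are compact, and every $x\ne o$ equals $\gamma_y(r(x))$ for some $y\in\Sigma$.
- **(F2)** Along a unit speed geodesic $\gamma$, parallel transport with reference vector $\dot\gamma$ preserves $g_{\dot\gamma}$. Variation fields of geodesic variations satisfy the Jacobi equation $J''+KJ=0$. The curvature operator $K$ is $g_{\dot\gamma}$-symmetric, with $K\dot\gamma=0$ and $\operatorname{tr}K=\mathbf{Ric}(\dot\gamma)$.
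- **(F3)** No interior point of a minimizing geodesic is conjugate to its initial point.

## 2. The measure is finite

*Proof of Proposition 2.* Define $\Phi(t,y)=\gamma_y(t)$ on $(0,\infty)\times\Sigma$. Let $\nu$ be the finite Riemannian measure on $\Sigma$ induced by $g_y$, and let $\mathcal J$ be the absolute Jacobian of $\Phi$ with respect to $dt\,d\nu$ and $\mathfrak m$. Put $Z=\{(t,y):r(\gamma_y(t))=t\}$. By (F1) and the area formula, every interval $I\subset(0,\infty)$ satisfies
$$\mathfrak m\{r\in I\}\le\int_{Z\cap\{t\in I\}}\mathcal J\,dt\,d\nu. \tag{1}$$

Fix $(T,y)\in Z$ and write $\gamma=\gamma_y$. Choose a parallel orthonormal frame $e_1,\dots,e_{n-1},\dot\gamma$ along $\gamma$. The vectors $e_i(0)$ form an orthonormal basis of $T_y\Sigma$. The map $d\Phi$ sends them to the Jacobi fields with $J_i(0)=0$ and $J_i'(0)=e_i(0)$. By (F2) these fields stay orthogonal to $\dot\gamma$, and their matrix $Y$ in the frame $(e_i)$ satisfies
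$$Y''+KY=0,\qquad Y(0)=0,\qquad Y'(0)=\mathrm{Id}.$$
By (F3), $\det Y>0$ on $(0,T)$. By the definition of $\tau$, we have $\mathcal J=e^{-\tau(\dot\gamma)}\det Y$ there.

The matrix $U=Y'Y^{-1}$ satisfies $U'=-K-U^2$. It is symmetric, because $Y^\top Y'-Y'^\top Y$ is constant and vanishes at $0$. Let $f=(\det Y)^{1/(n-1)}$, so that $f'/f=\operatorname{tr}U/(n-1)$. By Cauchy–Schwarz,
$$\frac{f''}{f}=-\frac{\mathbf{Ric}(\dot\gamma)}{n-1}-\frac{\operatorname{tr}(U^2)}{n-1}+\Big(\frac{\operatorname{tr}U}{n-1}\Big)^2\le k^2 .$$
Hence $e^{kt}(f'-kf)$ is nonincreasing. Since $Y(t)/t$ is smooth and equals $\mathrm{Id}$ at $0$, we have $f(0)=0$ and $f'(0)=1$. It follows that $(e^{-kt}f)'\le e^{-2kt}$. Integrating, and using continuity at $t=T$, we obtain
$$\mathcal J(t,y)\le e^{-\tau(\dot\gamma_y(t))}\Big(e^{kt}\int_0^te^{-2ks}\,ds\Big)^{n-1}\qquad\text{on }Z. \tag{2}$$

The bound on $\mathbf S$ gives $\tau(\dot\gamma_y(t))\ge\min_\Sigma\tau+(n-1)ht$. So (1) and (2) yield
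$$\mathfrak m(M)\le C\int_0^\infty t^{n-1}e^{-(n-1)(h-k)t}\,dt<\infty.\qquad\blacksquare$$

## 3. One cutoff for all four inequalities

**Lemma 4.** *There is $\rho\in C^\infty(M)$ with $|\rho-r|\le1$ and $F^*(d\rho)\le3$.*

*Proof.* The triangle inequality gives $r(z)-r(x)\le d_F(x,z)$. Thus $r$ is locally Lipschitz in charts, and $F^*(dr)\le1$ almost everywhere.

Take a locally finite smooth partition of unity $(\eta_i)_{i\ge1}$ with compact supports. Arrange that $\operatorname{supp}\eta_i$ lies in a chart so small that $F^*(x,\xi)\le2F^*(z,\xi)$ for all $x,z$ in the chart and all $\xi\in\mathbb R^n$.

Near $\operatorname{supp}\eta_i$, let $r_i$ be a mollification of $r$ in this chart. Then $dr_i(x)$ is an average of covectors $dr(z)$, so convexity gives $F^*(dr_i)\le2$. Choose the mollification radius so small that, on $\operatorname{supp}\eta_i$,
$$|r_i-r|\le1,\qquad F^*\big((r_i-r)\,d\eta_i\big)\le2^{-i}.$$
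Put $\rho=\sum\eta_ir_i$. Then $|\rho-r|\le1$. Since $\sum d\eta_i=0$,
$$d\rho=\sum\eta_i\,dr_i+\sum(r_i-r)\,d\eta_i ,$$
and so $F^*(d\rho)\le2+1$. $\blacksquare$

Fix a smooth function $\chi:\mathbb R\to[-1,0]$ with $\chi=-1$ on $(-\infty,2]$, $\chi=0$ on $[3,\infty)$, and $0\le\chi'\le2$. For $R\ge1$ set
$$u_R=\chi(\rho/R).$$
Then
$$|u_R|\le1,\qquad u_R=-1\ \text{ on }B_R,\qquad u_R=0\ \text{ outside }B_{4R}. \tag{3}$$
In particular, $u_R\in C_0^\infty(M)\setminus\{0\}$ by (F1). The differential $du_R$ is a *nonnegative* multiple of $d\rho$. Hence, with no assumption on the reversibility of $F$,
$$F^*(du_R)\le\frac6R\,\mathbf 1_{A_R}. \tag{4}$$

*Proof of Theorem 3.* Since $\mathfrak m(M)<\infty$,
$$\varepsilon_R:=\frac{\mathfrak m(A_R)}{\mathfrak m(B_1)}\longrightarrow0\qquad(R\to\infty). \tag{5}$$
For $q\ge0$ we have $|u_R|^pr^{-q}\ge1$ on $B_1$, so $D_{p,q}(u_R)\ge\mathfrak m(B_1)$. Together with (4), this gives
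$$\frac{E_a(u_R)}{D_{p,q}(u_R)}\le\Big(\frac6R\Big)^a\varepsilon_R\qquad(a,p>1,\ q\ge0). \tag{6}$$
Taking $a=p$, with $q=0$ or $q=p$, proves (i) and (ii).

Now let $p\ge2$ and $0\le q<2$. Since $q<n$, (F1) shows that $D_{p,q}(u_R)$ is finite. By (3),
$$\frac{|u_R|^{2p-2}}{r^{2q-2}}=|u_R|^{p-2}\,r^{2-q}\cdot\frac{|u_R|^p}{r^q}\le(4R)^{2}\,\frac{|u_R|^p}{r^q}. \tag{7}$$
Integrating (7) and applying (6) with $a=2$, we get
$$Q_{p,q}(u_R)\le(4R)^2\,\frac{E_2(u_R)}{D_{p,q}(u_R)}\le576\,\varepsilon_R\longrightarrow0.\qquad\blacksquare$$

This completes the proof of Theorem 1.

## 4. Supplement: the borderline case

Kristály, Li and Zhao remark [KLZ, §4.4] that (iv) persists when $h=k>0$ and $1<q<2$. They leave the range $0<q<1$ open. We show that (iv) persists at $q=1$, and that it can be false for every $q<1$.

It costs nothing to work with the more general quotients of [LZ]. Let
$$1<a\le p,\qquad q\le a,\qquad q<n,\qquad a'=\frac a{a-1},$$
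and define
$$Q^{(a)}_{p,q}=\frac{E_a\,\big(D_{a'(p-1),\,a'(q-1)}\big)^{a-1}}{D_{p,q}^{\,a}} .$$
Thus $Q^{(2)}_{p,q}=Q_{p,q}$, and $Q^{(p)}_{p,p}$ is the Hardy quotient.

**Proposition 5.** *If $\mathfrak m(A_R)=O(R^q)$ as $R\to\infty$, then $\inf Q^{(a)}_{p,q}=0$.*

*Proof.* Let $\mu=r^{-q}\mathfrak m$. This measure is finite on each $B_R$, since $q<n$. As in (7),
$$\frac{|u_R|^{a'(p-1)}}{r^{a'(q-1)}}=\big(|u_R|^{p-a}r^{a-q}\big)^{\frac1{a-1}}\,\frac{|u_R|^p}{r^q}\le(4R)^{\frac{a-q}{a-1}}\,\frac{|u_R|^p}{r^q}.$$
The numbers $\mu(A_R)$ and $R^{-q}\mathfrak m(A_R)$ agree up to a factor at most $4^{|q|}$. So (3) and (4) give
$$Q^{(a)}_{p,q}(u_R)\le(4R)^{a-q}\,\frac{E_a(u_R)}{D_{p,q}(u_R)}\le C\,\frac{\mu(A_R)}{\mu(B_R)} .$$
If the infimum were positive, there would be $\delta>0$ with $\mu(B_{4R})\ge(1+\delta)\mu(B_R)$ for all $R\ge1$. Then $\mu(B_{4^j})$ would grow exponentially in $j$. But the hypothesis says that $\mu(A_R)=O(1)$, so $\mu(B_{4^j})=O(j)$. $\blacksquare$

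Deducing reverse doubling from a Hardy inequality is a known device; see, for example, [L, Proposition 5.2].

**Corollary 6.** *Let $k,c\ge0$. Suppose that $\mathbf{Ric}\ge-(n-1)k^2$, and that $\mathbf S(\dot\gamma(t))\ge(n-1)k+c/(1+t)$ along unit speed minimizing geodesics from $o$. Then $\inf Q^{(a)}_{p,q}=0$ if $k>0$ and $q\ge1-c$, or if $k=0$ and $q\ge n-c$.*

*Proof.* Estimates (1) and (2) did not use the bound on $\mathbf S$. Here they give
$$\mathfrak m(A_R)\le C\int_R^{4R}(1+t)^{-c}\Big(\int_0^te^{-2ks}\,ds\Big)^{n-1}dt .$$
This is $O(R^{1-c})$ if $k>0$, and $O(R^{n-c})$ if $k=0$. Apply Proposition 5. $\blacksquare$

The parameters $(p,m,s,C)$ of [LZ] are our $(a,p,1-q,c)$. Corollary 6 therefore contains parts (i)–(iii) of [LZ, Theorem 1.4], and adds the endpoint excluded in their part (iii). Their part (iv) follows from Proposition 5, because $\mathfrak m(A_R)$ decays exponentially when $h>k$.

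With $c=0$, Corollary 6 shows that Theorem 1(iv) remains true for $h=k>0$ and $1\le q<2$. The restriction $q\ge1$ is sharp.

**Proposition 7.** *For every $n\ge2$ there is a forward complete $(M,F,\mathfrak m)$ with a point $o$ such that the curvature bounds of Theorem 1 hold with $h=k=\frac12$, and*
$$\inf Q_{p,q}\ge\frac{(1-q)^2}{p^2}\qquad\text{for all }p\ge2,\ q<1 .$$

*Proof.* On the Euclidean unit ball, take $o=0$, the Funk metric, and a weighted measure:
$$F(x,y)=\frac{\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}+\langle x,y\rangle}{1-|x|^2},\qquad d\mathfrak m=\frac{dx}{1-|x|^2}.$$
The Funk metric is forward complete, has flag curvature $-\frac14$, and has $r=-\log(1-|x|)$. Its $S$-curvature for Lebesgue measure is $\frac{n+1}2F$. For these standard facts see [S2]. For the measure $\mathfrak m$, the definition of $\tau$ then gives
$$\mathbf S=\frac{n+1}2F-\frac{2\langle x,y\rangle}{1-|x|^2}\ge\frac{n-1}2F .$$
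So the curvature bounds hold with $h=k=\frac12$.

Write $x=\ell\theta$, with $|\theta|=1$ and $\ell=1-e^{-r}$. Then $d\mathfrak m=w(r)\,dr\,d\theta$, where $w=\ell^{n-1}/(1+\ell)$ is increasing in $r$. Moreover,
$$F(\partial_r)=1,\qquad F(-\partial_r)=\frac{1-\ell}{1+\ell}\le1,$$
so $|\partial_ru|\le F^*(du)$ for every smooth $u$.

For $u\in C_0^\infty(M)$ we integrate by parts along rays, in the spirit of [HKZ]. There are no boundary terms, and
$$
\begin{aligned}
(1-q)D_{p,q}(u)&\le\iint|u|^p\,(r^{1-q}w)'\,dr\,d\theta\\
&\le p\int_M|u|^{p-1}r^{1-q}F^*(du)\,d\mathfrak m\\
&\le p\,\big(E_2(u)\,D_{2p-2,\,2q-2}(u)\big)^{1/2}.
\end{aligned}
$$
Squaring gives the claim. $\blacksquare$

Multiplying $F$ by a constant leaves $Q_{p,q}$ unchanged, so such examples exist for every value of $h=k>0$.

## References

- [BCS] D. Bao, S.-S. Chern, Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Graduate Texts in Mathematics 200, Springer, 2000.
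- [CY] S. Y. Cheng, S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, *Comm. Pure Appl. Math.* 28 (1975).
- [HKZ] L. Huang, A. Kristály, W. Zhao, Sharp uncertainty principles on general Finsler manifolds, *Trans. Amer. Math. Soc.* 373 (2020).
- [K] A. Kristály, New features of the first eigenvalue on negatively curved spaces, arXiv:1810.06487.
- [KLZ] A. Kristály, B. Li, W. Zhao, Failure of famous functional inequalities on Finsler manifolds: the influence of $S$-curvature, arXiv:2409.05497.
- [L] M. Lansade, Lower bound of Schrödinger operators on Riemannian manifolds, arXiv:2012.08841.
- [LX] B. Li, Z. Xu, Sharp constants, threshold, and failure of uncertainty principles on non-trivial flat Finsler manifolds, arXiv:2610.19609.
- [LZ] B. Li, W. Zhao, Unexpected analytic phenomena on Finsler manifolds, arXiv:2601.19229.
- [M] V. S. Matveev, Can we make a Finsler metric complete by a trivial projective change?, arXiv:1112.5060.
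- [S1] Z. Shen, Volume comparison and its applications in Riemann–Finsler geometry, *Adv. Math.* 128 (1997).
- [S2] Z. Shen, *Differential Geometry of Spray and Finsler Spaces*, Kluwer, 2001.
- [ZS] W. Zhao, Y. Shen, A universal volume comparison theorem for Finsler manifolds and related results, *Canad. J. Math.* 65 (2013).
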